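# An algorithm for deciding the griddability of simple permutations in permutation classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm which determines, from a finite basis $B$, whether the simple permutations of $Av(B)$ lie in a geometric grid class. This condition guarantees an algebraic generating function, and it is much weaker than having finitely many simple permutations. Its decidability was raised by Albert, Atkinson and Vatter. The algorithm rests on a characterization by unavoidable structures, valid for all permutation classes, which answers a question of Albert, Atminas and Brignall. We also answer their question on the decidability of the monotone analogue. As in the work of Bassino, Bouvel, Pierrot and Rossin on pin-permutations, obstructions are encoded by words in which patterns are matched factor by factor, so that long obstructions are detected by cycles.

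*Keywords:* permutation class; finite basis; simple permutation; grid class; pin-permutation; automaton; algorithm.

*Mathematics Subject Classification:* 05A05; 68R05.

## 1. Introduction

A structural theorem on permutation classes is most useful when its hypothesis can be checked by a machine. The model case is the theorem of Albert and Atkinson [1]: a class with finitely many simple permutations has an algebraic generating function. Brignall, Ruškuc and Vatter [11] proved that this hypothesis is decidable from a finite basis. Bassino, Bouvel, Pierrot and Rossin [8] then turned their procedure into an efficient algorithm.

Albert, Ruškuc and Vatter [5] obtained the same conclusion from a much weaker hypothesis, namely that the simple permutations lie in a *geometric grid class* [2]. This covers all classes of growth rate below $2.2$, and it has been used to enumerate specific classes [3]. It has however lacked an algorithmic counterpart. Albert, Atkinson and Vatter [3, Section 6] raised the decision problem, and expected it to be harder than the corresponding problem for whole classes. Albert, Atminas and Brignall [4] characterized the classes whose simple permutations lie in a *monotone* grid class. They asked whether that property is decidable (their Question 5.1), and whether the geometric case has a characterization (their Question 5.2). We settle these three problems, in Theorems 3.11 and 5.1.

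Besides [4], the closest earlier works are the following. Braunfeld [9] showed how to test a class against the substitution closure of one *given* geometric grid class, which yields a procedure that halts on positive instances. Geometric griddability was related to Petkovšek's lettericity [14] in [6], and Ferguson and Vatter [12] studied classes whose prime graphs have bounded lettericity. Alecu and Lozin [7] found infinitely many obstructions to bounded lettericity. Our circuits and our relation $\to$ adapt their chain circuits and conflict graphs.

Our task is therefore to certify negative instances, and for this we use the key idea of [8], which builds on [11]. A long obstruction is read as a word, and a pattern meets this word in separate factors that can be matched independently. Avoiding $B$ is then a condition on pieces, and one cycle certifies obstructions of every length. For pin sequences, this cycle lies in the automaton of [8]. We meet a second kind of obstruction, called *ladders*, for which no finite alphabet is given in advance and the cycle has to be constructed.

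> 1. Check whether $\mathcal C$ contains finitely many proper pin-permutations. If not, answer *no*.
> 2. Run two searches in parallel:
>    - (a) look for a matrix $M$ with $\mathcal C\subseteq\langle \mathrm{Geom}(M)\rangle$, and answer *yes* if one is found;
>    - (b) look for an anchored family in $\mathcal C$ or a safe cycle for $\mathcal C$, and answer *no* if one is found.

**Figure 1.** Testing whether the simple permutations of $\mathcal C=Av(B)$ are geometrically griddable. The terms are defined in Sections 2 to 4.

Section 2 collects definitions and known results. Section 3 establishes the characterization, and Section 4 gives finite certificates for ladders. The algorithms are in Section 5, and Section 6 concludes. The two most technical proofs are postponed to the appendices.

## 2. Preliminaries on permutations

### 2.1. Permutation classes and simple permutations

We identify a permutation with its diagram. For distinct points $x,y$, let $c(x,y)\in\{1,2,3,4\}$ be the quadrant in which $y$ lies with respect to $x$. Writing $\bar q$ for the quadrant opposite to $q$, we have $c(y,x)=\overline{c(x,y)}$. A function with this symmetry describes a permutation as soon as its restriction to any three points does.

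When a finite basis $B$ is given, $n$ denotes the maximum of $4$ and the sizes of the elements of $B$. Thus $c$ describes a member of $Av(B)$ as soon as its restriction to any set of at most $n$ points does.

A point $z$ *separates* $x$ from $y$ if $c(z,x)\ne c(z,y)$. A *block* is a set of points no two of which are separated by a point outside it. A permutation of size at least $4$ is *simple* if its only nonempty blocks are the singletons and itself. Every permutation of size at least $2$ is an inflation $\sigma[\alpha_1,\dots,\alpha_k]$, where $\sigma$ is simple or of size $2$ [1]. We write $\mathrm{Si}(\mathcal C)$ for the class of all patterns of simple permutations of $\mathcal C$.

### 2.2. Pin-permutations and pin words

A *proper pin sequence* is a sequence of points $p_1,\dots,p_m$ in which each $p_j$ with $j\ge3$ lies outside the bounding box of the previous points, and lies horizontally or vertically between $p_{j-1}$ and $\{p_1,\dots,p_{j-2}\}$. Its pattern is a *proper pin-permutation*. Each such $p_j$ has a direction in $\{U,D,L,R\}$, and a quadrant $Q(p_j)$ satisfying

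$$c(p_i,p_j)=Q(p_j)\ \text{ for all } i\le j-2,\qquad c(p_{j-1},p_j)\ne Q(p_j).\tag{1}$$

This is why pattern containment becomes a piecewise factor relation on pin words.

**Theorem 2.1** [10]. *A proper pin sequence of length at least $5$ is simple, possibly after deleting $p_1$ or $p_2$. In a simple permutation, any two points begin a proper pin sequence containing the rightmost point, and one containing the leftmost point.*

In [8], a proper pin sequence is encoded by the word of its directions, preceded by a prefix of bounded length that locates the first pins.

**Theorem 2.2** [8]. *From a finite basis of $\mathcal C$, one can build a finite automaton $\mathcal A_{\mathcal C}$ accepting the reverses of the words that encode proper pin-permutations of $\mathcal C$. In particular, one can decide whether there are finitely many of them.*

### 2.3. Grid classes and letterings

Let $M$ be a $0/\pm1$ matrix. The class $\mathrm{Grid}(M)$ consists of the permutations that can be cut by a grid into cells that are empty, increasing or decreasing as prescribed by $M$. The class $\mathrm{Geom}(M)$ consists of those that can be drawn on the corresponding diagonals of square cells. A set of permutations is *monotone* (resp. *geometrically*) *griddable* if it is contained in some $\mathrm{Grid}(M)$ (resp. $\mathrm{Geom}(M)$).

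**Theorem 2.3** [13]. *A class is monotone griddable if and only if it contains neither all sums of $21$ nor all skew sums of $12$.*

**Theorem 2.4** [5, 9]. *The substitution closure $\langle\mathrm{Geom}(M)\rangle$ has a finite basis, which is computable from $M$.*

A *decoder* on an alphabet $A$ is a map $D:A\times A\to\{1,2,3,4\}$. A word $w_1\dots w_r$ *decodes* to its set of positions, with $c(i,j)=D(w_i,w_j)$ for $i<j$. Letters $a,b$ are *linked* if $D(a,b)\ne\overline{D(b,a)}$. This defines the *link graph* on distinct letters.

A *lettering* of a permutation consists of a decoder, a letter for each point, and a linear order $\prec$, such that $c(x,y)=D(x,y)$ whenever $x\prec y$. Here and below, a point in an argument of $D$ stands for its letter. The *lettericity* is the least number of letters in a lettering. Reversing $\prec$ gives a lettering for the decoder $\overline{D(b,a)}$. In any lettering, if $x$ and $y$ have the same letter, then

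$$z\text{ separates }x\text{ from }y\iff z\text{ lies between them and its letter is linked to theirs.}\tag{2}$$

**Theorem 2.5** [2, 6]. *A class is geometrically griddable if and only if it has bounded lettericity.*

Indeed, the encoding of $\mathrm{Geom}(M)$ by words in [2] is a lettering. Conversely, a lettering of a permutation is also one of its inversion graph, and by [6] a class whose inversion graphs have bounded lettericity is geometrically griddable.

## 3. Characterization of classes whose simple permutations are geometrically griddable

We describe three structures, each of which forces $\mathrm{Si}(\mathcal C)$ to have unbounded lettericity. We then show that one of them always occurs when this lettericity is unbounded.

### 3.1. Circuits and stacks

Suppose that the points of a permutation carry letters, and let $D$ be a decoder. We write $x\to y$ if $c(x,y)\ne\overline{D(y,x)}$. A linear order is then a lettering exactly when it extends $\to$.

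**Definition 3.1.** A *circuit* is a permutation on points $a_1,\dots,a_\ell$ with $\ell\ge2$, each being its own letter, together with a decoder $D$ such that $a_1\to a_2\to\dots\to a_\ell\to a_1$. Its *stack* of height $h$ has points $(a,i)$ for $1\le i\le h$, with
$$c((a,i),(b,i))=c(a,b),\qquad c((a,i),(b,j))=D(a,b)\ \text{ for } i<j.$$
The points with a given $i$ form a *copy*, and those with a given $a$ form a *track*. A class *contains the stacks* of a circuit if the stacks of all heights are members of it.

For example, sums of $21$ and skew sums of $12$ are stacks, with $\ell=2$ and $D$ constant. If $a\to b$ and $i<j$, the definition gives:

$$(b,i)\text{ separates }(a,i)\text{ from }(a,j),\quad\text{and}\quad (a,j)\text{ separates }(b,i)\text{ from }(b,j).\tag{3}$$

**Lemma 3.2.** *A stack of height greater than $k^\ell$ has lettericity greater than $k$.*

*Proof.* In a lettering with $k$ letters, two copies $i<j$ receive the same letters. By (2) and (3), whenever $a\to b$, the points $(a,i),(b,i),(a,j),(b,j)$ appear in this order or in the reverse one. We may assume that $(a_1,i)\prec(a_1,j)$. Going around the circuit gives $(a_1,i)\prec(a_2,i)\prec\dots\prec(a_1,i)$, which is absurd. ∎

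The next lemma is our way of producing simple permutations.

**Lemma 3.3.** *Let $X$ be a set of points of a permutation $H$, arranged in $h\ge3$ copies and $\ell$ tracks. Suppose that every block containing two points of one copy, or two points of one track, contains $X$. Then some simple pattern of $H$ contains the pattern formed by at least $h/\ell^2$ of the copies.*

*Proof.* Write the smallest block containing $X$ as $\sigma[\alpha_1,\dots,\alpha_k]$, with $\sigma$ simple or of size $2$. No $\alpha_s$ contains $X$, so each has at most one point of each copy and of each track. Hence $k\ge h$, and $\sigma$ is simple. Moreover, each copy shares some $\alpha_s$ with at most $\ell(\ell-1)$ other copies. We can therefore select $h/\ell^2$ copies whose points all lie in different $\alpha_s$, and their pattern occurs in $\sigma$. ∎

### 3.2. Pin sequences

**Lemma 3.4.** *If $\mathcal C$ contains infinitely many proper pin-permutations, then $\mathrm{Si}(\mathcal C)$ has unbounded lettericity.*

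*Proof.* Take a long proper pin sequence in $\mathcal C$. By Theorem 2.1, the pins from $p_3$ on form a member of $\mathrm{Si}(\mathcal C)$. Cut them into factors of nine pins, skipping one pin between consecutive factors. Put $D(x,y)=Q(y)$. By (1), $D$ gives the position of any two pins taken from different factors, in order.

Each factor has two pins $p_a,p_b$ with $b\ge a+2$ and $Q(p_a)=Q(p_b)$. By (1) again,
$$p_b\to p_{b-1}\to\dots\to p_a\to p_b.$$
There are finitely many possibilities for such a circuit with its quadrants. So one of them occurs in many factors, and these occurrences form a tall stack. We conclude by Lemma 3.2. ∎

### 3.3. Anchored families

**Definition 3.5.** A *periodic family* is a sequence of permutations $H_h$ on $Z\cup(A\times\{1,\dots,h\})$, with $Z$ and $A$ finite, such that $Z$ and any $r$ copies of $A$, kept in order, form $H_r$ with the same names for the points. The family is *anchored* if:

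- some points of $A$ form a circuit for the decoder $D(a,b)=c((a,1),(b,2))$;
- no proper block of $H_1$ contains two points of this circuit;
- the leftmost and rightmost points of $H_1$ belong to $Z$.

A periodic family is determined by $H_2$. Any $n$ points meet at most $n$ copies, so the family lies in $Av(B)$ exactly when $H_n$ does.

**Lemma 3.6.** *If $\mathcal C$ contains an anchored family, then $\mathrm{Si}(\mathcal C)$ has unbounded lettericity.*

*Proof.* Let $X$ be the stack of the circuit inside $H_h$. By (3), a block containing two points of a track of $X$ contains two points of a copy of $X$. A block containing two points of a copy of $X$ contains $Z$, as we see by restricting it to $H_1$. It then contains the leftmost and rightmost points of $H_h$, so it is all of $H_h$. Lemmas 3.3 and 3.2 now apply. ∎

**Lemma 3.7.** *Suppose that $\mathcal C$ has finitely many proper pin-permutations and that $\mathrm{Si}(\mathcal C)$ contains the stacks of some circuit. Then $\mathcal C$ contains an anchored family.*

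*Proof.* Take a simple $\pi\in\mathcal C$ containing a tall stack. For each pair of points of copy $i$, take the two pin sequences given by Theorem 2.1. Their lengths are bounded. We can thus list the points of copy $i$, followed by all these pins, in a tuple $t_i$ of fixed length, repetitions being allowed.

Each pin separates two earlier points. Hence, in the pattern formed by $t_i$, a block containing two points of the circuit contains the leftmost and rightmost points of $\pi$, and is not proper.

Colour each pair $i<j$ by all equalities and quadrants among the entries of $t_i$ and $t_j$. By Ramsey's theorem, one colour has arbitrarily large monochromatic sets as $\pi$ varies. Suppose that this colour imposes $t_i(s)=t_j(s')$. Comparing three tuples shows that the entries $s$ and $s'$ are both constant. So the tuples are disjoint apart from a common set $Z$. This set contains the two extreme points of $\pi$ and no point of the circuit. The tuples therefore form an anchored family. ∎

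### 3.4. Ladders

**Definition 3.8.** A *ladder* of length $L$ is a decoder whose link graph is a path $a_1,\dots,a_L$. A class *contains* the ladder if all words decode to members of the class.

**Lemma 3.9.** *If $\mathcal C$ contains a ladder of length $L\ge4$, then $\mathrm{Si}(\mathcal C)$ has a member of lettericity at least $L/3$.*

*Proof.* Let $H$ be the decoding of $(a_1\dots a_L)^h$ for large $h$, with its natural copies and tracks. Let $X$ consist of the copies $2L+1,\dots,h-2L$. By (2), blocks obey the following rule: a block containing $(a,i)$ and $(a,j)$, with $i<j$, contains all points of the neighbouring tracks that lie between them. There is at least one such point, and all those in copies $i+1,\dots,j-1$ are among them.

We first show that a block $K$ containing two points $x,x'$ of $X$ contains $X$. By the rule, we may assume that they lie in different tracks. Since $L\ge4$, some third track $e$ is linked to exactly one of these, say that of $x$. All points of $e$ see $x'$ in one quadrant, whereas those before $x$ and those after $x$ see $x$ in different quadrants. So all points of $e$ on one side of $x$ belong to $K$. By symmetry, assume that these are the points before $x$. They include copies $1,\dots,2L$ of $e$, so by the rule $K$ contains all of copy $L+1$.

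Suppose that $K$ misses copy $h$. Then $D(a,b)$ depends only on $b$, say $D(a,b)=f(b)$. The pairs $a_1a_3$, $a_1a_4$ and $a_2a_4$ are not linked, which gives $f(a_3)=f(a_4)=\overline{f(a_2)}$. Then $a_2$ and $a_3$ are not linked, a contradiction. So $K$ contains $(b,L+1)$ and $(b,h)$ for some $b$. At most $L$ applications of the rule give $X\subseteq K$.

By Lemma 3.3, $\mathrm{Si}(\mathcal C)$ contains the decoding of $(a_1\dots a_L)^h$ for every $h$. Suppose that for large $h$ it has a lettering with fewer than $L/3$ letters. Keep $L$ copies that receive the same letters, and renumber them $1,\dots,L$. Property (3) holds for consecutive tracks. As in Lemma 3.2, up to reversal,
$$(a_s,i)\prec(a_{s+1},i)\prec(a_s,i+1)\quad\text{for all } s,i<L.$$
Two tracks $a_s,a_t$ with $t\ge s+3$ have the same letter, and this letter is linked to that of $a_{s+1}$. Since $(a_{s+1},1)\prec(a_t,1)\prec(a_{s+1},L)$, the middle point separates the other two. This is impossible, as $a_t$ and $a_{s+1}$ are not linked in the ladder. ∎

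### 3.5. Characterizing when the simple permutations are geometrically griddable

The following result is proved in Appendix A.

**Theorem 3.10.** *Let $\mathcal S$ be a class of unbounded lettericity that does not contain the stacks of any circuit. Then $\mathcal S$ contains ladders of every length.*

We obtain the announced characterization, in which $\mathcal C$ need not be finitely based.

**Theorem 3.11.** *The simple permutations of a class $\mathcal C$ are geometrically griddable if and only if $\mathcal C$ contains:*

- *finitely many proper pin-permutations, and*
- *no anchored family, and*
- *ladders of bounded length only.*

*Proof.* By Theorem 2.5, the question is whether $\mathrm{Si}(\mathcal C)$ has bounded lettericity. The conditions are necessary by Lemmas 3.4, 3.6 and 3.9. Conversely, suppose that they hold. By the first two and Lemma 3.7, $\mathrm{Si}(\mathcal C)$ does not contain the stacks of any circuit. By the third and Theorem 3.10, it has bounded lettericity. ∎

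## 4. Certifying that a class contains arbitrarily long ladders

The first condition of Theorem 3.11 is decidable, and a failure of the second has a finite witness. For the third, we need an analogue of a cycle in $\mathcal A_{\mathcal C}$.

**Definition 4.1.** A *safe cycle* for $Av(B)$ is a decoder whose link graph is a cycle of length greater than $n$, and whose words of length at most $n$ decode to members of $Av(B)$.

**Lemma 4.2.** *If $Av(B)$ has a safe cycle, then it contains ladders of every length.*

*Proof.* Let the cycle have letters $a_k$, indexed modulo $\ell>n$. On new letters $b_k$ with $k\in\mathbb Z$, put
$$D'(b_k,b_{k'})=\begin{cases}D(a_k,a_{k'})&\text{if }k\le k'+1,\\[2pt] \overline{D(a_{k'},a_k)}&\text{if }k\ge k'+2.\end{cases}$$
The link graph of $D'$ is an infinite path.

A word of length at most $n$ omits some residue modulo $\ell$. Deleting that residue cuts the path into factors. Sort the word by increasing factor, keeping the order within each factor, and replace each $b_k$ by $a_k$. The decoding is unchanged. Indeed, $D'$ agrees with $D$ inside a factor, and for letters in different factors it gives the value of $D$ with the earlier factor first.

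So all words of length at most $n$, and hence all words, decode to members of $Av(B)$. ∎

The converse that we need is proved in Appendix B.

**Theorem 4.3.** *Let $\mathcal S$ be as in Theorem 3.10. For every $n\ge4$, there is a decoder whose link graph is a cycle of length greater than $n$, and whose words of length at most $n$ decode to members of $\mathcal S$.*

The idea is as follows. An infinite ladder passes infinitely often near some limit factor. We follow it from one such pass until it first comes near this factor again, and we close it up along the factor. The closing part is long, so any $n$ points miss one of its letters. The two pieces on either side of that letter can then be matched independently.

## 5. Algorithms deciding whether the simple permutations of a class are griddable

We can now prove our main result.

**Theorem 5.1.** *Given a finite set of permutations $B$, one can decide whether the simple permutations of $\mathcal C=Av(B)$ are geometrically griddable, and whether they are monotone griddable. In the geometric case, a positive answer comes with a matrix $M$ such that they lie in $\mathrm{Geom}(M)$.*

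### 5.1. Simple permutations of $\mathcal C$ in a geometric grid class?

We run the algorithm of Figure 1.

Each step is effective. Step 1 is Theorem 2.2. In search (a), we compute the basis of $\langle\mathrm{Geom}(M)\rangle$ by Theorem 2.4, and check that none of its elements lies in $\mathcal C$. In search (b), a candidate for an anchored family is checked on $H_1$, $H_2$ and $H_n$, and a candidate for a safe cycle is checked on its words of length at most $n$.

The answers are correct. The simple permutations of $\langle\mathrm{Geom}(M)\rangle$ lie in $\mathrm{Geom}(M)$, which justifies *yes*. Theorem 3.11 and Lemma 4.2 justify *no*.

Finally, the algorithm halts. If the simple permutations lie in some $\mathrm{Geom}(M)$, we may enlarge $M$ so that this class contains $12$ and $21$, and search (a) succeeds. Otherwise $\mathrm{Si}(\mathcal C)$ has unbounded lettericity. Suppose that Step 1 has not already answered. If $\mathrm{Si}(\mathcal C)$ contains the stacks of a circuit, Lemma 3.7 provides an anchored family. If it does not, Theorem 4.3 provides a safe cycle. In both cases search (b) succeeds.

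### 5.2. Simple permutations of $\mathcal C$ in a monotone grid class?

Here we start from the following characterization. Its terms are defined in [4, Section 2], and we recall below the properties that we use.

**Theorem 5.2** [4]. *The simple permutations of $\mathcal C$ are monotone griddable if and only if $\mathcal C$ contains none of the following, up to symmetry: arbitrarily long parallel sawtooth alternations; arbitrarily long sliced wedge sawtooth alternations; proper pin sequences with arbitrarily many turns; spiral proper pin sequences with arbitrarily many extensions.*

*Sawtooth alternations.* These form finitely many periodic families. The set $A$ is a tooth, that is, a copy of $21$ with its slicing point, and $Z$ is empty or is the modified first tooth. For each family, we test whether $H_n\in\mathcal C$.

*Turns.* A turn is a pin with the same direction as the pin two steps earlier, so it corresponds to a factor $XYX$. We make $\mathcal A_{\mathcal C}$ remember its last two letters, and keep its accessible and co-accessible part. The number of turns is unbounded exactly when some transition completing such a factor lies on a cycle.

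*Spirals.* A spiral has no turn, so its directions have period $4$. An extension of $p_i$ adds one or three points. Each of them is placed like one of $p_{i-1},p_i,p_{i+1}$ with respect to all pins $p_j$ with $|j-i|\ge3$. There are finitely many *types* of extension, a type recording the sense of the spiral, the direction of $p_i$ and the placement of the added points.

Give the added points the index $i$. They lie in the bounding box of $p_1,\dots,p_{i+6}$. So by (1), for two points whose indices differ by at least $10$, the relative position depends only on the quadrant of the later one.

For a type $e$, let $E(e,h)$ be a spiral with $h$ extensions of type $e$, placed $40n$ pins apart and $40n$ pins away from both ends. We regard it as a factor of a longer spiral, so that all its pins have quadrants. Any $n$ of its points split into at most $n$ groups, each spanning fewer than $10n$ indices, with gaps of at least $10$ between groups. Each group involves at most one extension.

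Now take any spiral having $n$ extensions of type $e$ that are at least $40n$ pins from each other and from the ends. We can copy the groups, in order, near these $n$ extensions, shifting indices by multiples of $4$. This preserves the pattern. It follows that $\mathcal C$ contains spirals with arbitrarily many extensions if and only if $E(e,n)\in\mathcal C$ for some type $e$.

This is a finite test, and the proof of Theorem 5.1 is complete. ∎

## 6. Conclusion

The sufficient condition for algebraicity of [5] can now be tested from a finite basis, as that of [1] could be since [11]. The hypothesis of the first test in Figure 1 plays two roles. An infinite supply of pin sequences is itself an obstruction, while a bound on their length makes the remaining stacks periodic inside simple permutations.

Unlike [8], we obtain no complexity bound in the geometric case, because the proof of termination uses compactness. A natural next step is to bound, in terms of $B$, the sizes of the smallest anchored family and of the shortest safe cycle.

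# Appendices

In both appendices, $\mathcal S$ is a class of unbounded lettericity that does not contain the stacks of any circuit. The iterated limits below imitate products of ultrafilters. The arguments are combinatorial analogues of the stability and closing arguments used for foliations.

## A. Germs and boxes

### A.1. An infinite permutation and its germs

**Lemma A.1.** *There is a countable permutation $N$ whose finite patterns lie in $\mathcal S$, which has no lettering over a finite alphabet, and which is cut by a finite grid into monotone cells.*

*Proof.* Adding a point to a permutation of lettericity at most $k$ gives lettericity at most $4k+1$. By Higman's lemma, there are thus finitely many minimal permutations of lettericity greater than $k$ (this argument is from [14]). Let $f(k)$ bound their sizes.

For each $j$, choose a member of $\mathcal S$ of lettericity greater than $j$. Number its points so that, for every $k\le j$, the first $f(1)+\dots+f(k)$ of them have lettericity greater than $k$. König's lemma yields a limit $N$ with the first two properties.

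Sums of $21$ and skew sums of $12$ are stacks, so $\mathcal S$ is monotone griddable by Theorem 2.3. A second use of König's lemma grids $N$. ∎

Let $g$ be the number of cells, and order each cell from left to right. If $I$ is a nonempty initial segment of a cell with no last point, the nonempty final segments of $I$ are the *tails* of a *germ*. Symmetrically, a final segment with no first point defines a germ. Every infinite set of points contains a sequence converging to a germ, that is, eventually staying in each of its tails. Distinct germs have disjoint tails, provided these are small enough.

Consider a linear order in which the tails of two germs are monotone. Each germ approaches a cut of this order from one side. We call the germs *level* if the cut and the side are the same. If they are not level, a tail of one lies entirely before a tail of the other. Distinct germs of one cell are never level.

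A point $x$ sees all points of a small tail of a germ $q$ in one quadrant, denoted $c(x,q)$. Let $\Delta(p,q)$ be the value of $c(x,q)$ for $x$ in a small tail of $p$.

**Lemma A.2.** *The map $\Delta$ is a well-defined decoder on germs, and every word decodes to a pattern of $N$. Distinct germs are unlinked exactly when $c$ is constant between some tails of theirs. Each germ is linked to fewer than $g$ other germs.*

*Proof.* If $p=q$, monotonicity of the cell shows that $\Delta(p,q)$ exists. Let $p\ne q$. If they lie in the same cell, or in cells sharing no row or column, then $c$ is constant between small tails.

Otherwise, suppose that their cells share a column, and compare the germs in the horizontal order. If they are not level, $c$ is again constant between small tails. If they are level, $c$ is never constant between tails. In that case $\Delta(p,q)$ and $\Delta(q,p)$ both exist and have the same horizontal component, so $p$ and $q$ are linked. A germ is level with at most one germ of each cell, which gives the bound.

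To realize a word, choose its points one after another, each in a small enough tail of its letter. ∎

### A.2. Boxes

**Lemma A.3.** *Over an alphabet $A$, if the relation $\to$ has a cycle, then it has one of length at most $\max(3,|A|)$.*

*Proof.* Two points with linked letters are joined by at least one arrow, and every letter is linked to itself. Between points with unlinked letters, arrows come in opposite pairs.

Suppose that a shortest cycle has length at least $4$. It has no chord, and consecutive points have linked letters. Two of its points with the same letter must be consecutive. But then one of them is joined to the other neighbour of the second, which gives a chord. So its letters are distinct. ∎

**Lemma A.4.** *Let $T$ be a finite connected set of germs in the link graph. There are disjoint tails $U_t$ for $t\in T$, and a linear order $\prec$ on $Y=\bigcup_t U_t$, such that:*

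- (B1) *if $x\in U_t$, $y\in U_{t'}$ and $x\prec y$, then $c(x,y)=\Delta(t,t')$;*
- (B2) *each $U_t$ is listed in the direction of $t$, and each point of $Y$ precedes a tail of each $t\in T$;*
- (B3) *if all germs linked to $t$ belong to $T$, no point outside $Y$ separates two points of $U_t$.*

We call $Y$ a *box* for $T$. The points of $U_t$ have *label* $t$.

*Proof.* Choose disjoint tails so small that $c(x,t')=\Delta(t,t')$ for all $x\in U_t$ and $t'\in T$. Use labels as letters and $\Delta$ as decoder.

Suppose that $\to$ has a cycle however small the tails are. By Lemma A.3, one fixed labelled cycle occurs in arbitrarily small tails. Choose occurrences one after another, each in tails so small that every earlier point $x$ sees the new points of label $t'$ in quadrant $c(x,t')$. They form the stacks of a circuit, contrary to our hypothesis. So $\to$ is acyclic for small tails, and any linear extension satisfies (B1).

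Within $U_t$, the arrows point towards $t$. If $s$ and $t$ are linked, each point of $U_s$ has arrows to a whole tail of $t$. Since $T$ is connected, (B2) follows. In particular, nonempty final segments of $Y$ satisfy (B1) and (B2), and they can be taken inside any prescribed tails.

Now let $t$ be as in (B3). We claim that some tail of $t$ is separated by no point outside $Y$. Otherwise, points outside $Y$ that separate smaller and smaller tails of $t$ have a subsequence converging to a germ $q\notin T$. By Lemma A.2, $q$ is linked to $t$, a contradiction.

Replace $Y$ by a final segment lying within these tails. By (B1), the discarded points separate no remaining $U_t$, so (B3) holds. ∎

### A.3. Proof of Theorem 3.10

Suppose that all components of the link graph of germs are finite, and choose a box for each. Property (B3) then holds for every germ. Every non-principal ultrafilter on $N$ contains all tails of some germ. Hence finitely many boxes cover all but finitely many points. Treating each remaining point as a box, we get a cover $Y_1,\dots,Y_r$.

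Assign each point to the first box containing it. List the points assigned to $Y_r$, then those assigned to $Y_{r-1}$, and so on, using the order of each box. As the letter of $x$, take its box, its label, and the quadrants in which it sees the tails of the boxes of smaller index. These quadrants exist by (B3). By (B1), we obtain a finite lettering of $N$, contradicting Lemma A.1.

So some component is infinite. Its degrees are bounded, so it contains an infinite induced path $\gamma=(p_0,p_1,\dots)$. By Lemma A.2, the finite subpaths of $\gamma$ are ladders contained in $\mathcal S$. ∎

## B. Closing a ladder into a cycle

We prove Theorem 4.3, keeping the notation of Appendix A. If the link graph of germs has an induced cycle of length greater than $n$, we are done by Lemma A.2. We assume that it has none, and we put $w=gn$ and $m=3n+2w+4$.

### B.1. A limit factor

Choose an infinite set of indices $i$ along which, for each $j\in\{0,\dots,m\}$, the germs $p_{i+j}$ stay in one cell and move monotonically in it. They converge to a germ $z_j$, in the sense that each tail of $z_j$ contains a tail of $p_{i+j}$ for large $i$. The germs $z_j$ and $z_{j+1}$ lie in different cells, and they are linked by Lemma A.2.

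Let $T_r$ be the set of germs at distance at most $r$ from $\{z_0,\dots,z_m\}$, and let $Y$ be a box for $T_n$. A germ *has label $t$* if $U_t$ contains one of its tails. A germ without a label has a tail disjoint from $Y$.

Germs $f,f'$ with labels $t,t'$ can be compared in $\prec$, and (B1) gives

$$\Delta(f,f')=\begin{cases}\Delta(t,t')&\text{if $f$ is below $f'$, or they are level and run upwards,}\\[2pt] \overline{\Delta(t',t)}&\text{if $f$ is above $f'$, or they are level and run downwards.}\end{cases}\tag{4}$$

So distinct labelled germs are linked exactly when they are level and their labels are linked.

For large $i$ in our set, each $p_{i+j}$ has label $z_j$. We call $p_i,\dots,p_{i+m}$ a *pass*. The germs of a pass are all level, since consecutive ones are linked. As $\gamma$ is an induced path, it follows that $z_0,\dots,z_m$ are distinct and form an induced path.

A germ $f$ *touches* if it has a label $t\in T_1$. We then let $J(f)$ be the set of $j$ such that $z_j$ is a neighbour of $t$. By (B3) and (4), a germ linked to a germ of label $z_j$ touches, and is level with it.

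### B.2. Excursions

**Lemma B.1.** *There are a set $F$ consisting of $r\in\{1,2\}$ subpaths of $\gamma$, with no link between different subpaths, and an interval $\Omega\subseteq\{0,\dots,m\}$ of size $n+1$, with the following properties.*

- *The touching germs of $F$ are the $2r$ ends of its subpaths, and their labels lie outside $T_0$.*
- *These ends can be named $\lambda_s,\rho_s$ for $1\le s\le r$, so that each $J(\lambda_s)$ lies to the left of $\Omega$ and each $J(\rho_s)$ lies to its right.*
- *If $r=2$, then $\lambda_1$ is below $\lambda_2$ and $\rho_1$ is below $\rho_2$.*

*Proof.* Fix a pass $p_i,\dots,p_{i+m}$ such that another pass ends before index $i-1$. Put $u'=p_{i-1}$ and $u=p_{i+m+1}$. A touching germ that is level with the pass is equal or linked to one of its members. So the touching germs of $\gamma$ that are level with the pass are exactly $u',p_i,\dots,p_{i+m},u$. Moreover $u'$ and $u$ have labels outside $T_0$, with $J(u')=\{0\}$ and $J(u)=\{m\}$.

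Let $v$ be the first touching germ of $\gamma$ after $u$, and $v'$ the last one before $u'$. Neither is level with the pass. The label of $v$ is not in $T_0$. Otherwise its predecessor would touch and be level with $v$, and this predecessor could only be $u$. The same holds for $v'$.

So $J(v)$ and $J(v')$ are nonempty, and each has fewer than $g$ elements. Consecutive elements of either set differ by less than $n$, as there is no long induced cycle. Hence each set has diameter at most $w$.

Let $E$ be the subpath from $u$ to $v$, and $E'$ the subpath from $v'$ to $u'$. There are three cases.

- If $\max J(v)\le m-n-2$, take $F=E$, $\lambda_1=v$, $\rho_1=u$ and $\Omega=[m-n-1,\,m-1]$.
- If $\min J(v')\ge n+2$, take $F=E'$, $\lambda_1=u'$, $\rho_1=v'$ and $\Omega=[1,\,n+1]$.
- Otherwise $J(v')\subseteq[0,\,n+1+w]$ and $J(v)\subseteq[m-n-1-w,\,m]$. Take $F=E\cup E'$ and $\Omega=[n+2+w,\,2n+2+w]$. Name $\{u',v'\}$ as $\{\lambda_1,\lambda_2\}$ and $\{u,v\}$ as $\{\rho_1,\rho_2\}$, in increasing order. ∎

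### B.3. Copies of the limit factor

We now make the factor $z_0\dots z_m$ available at every level of the box. For each $y\in Y$, insert new points $y_0,\dots,y_m$ just after $y$ in $\prec$, and give $y_j$ the label $z_j$. Define $c$ by (B1) on the enlarged box, and put $c(x,y_j)=c(x,z_j)$ for $x\in N\setminus Y$. Call the result $N'$.

**Lemma B.2.** *Any set $S$ of at most $n$ points of $N'$ forms a pattern of $N$.*

*Proof.* We may assume that $S$ contains a new point. Let $S_k$ be the set of points of $S$ with a label in $T_k$. Since $\emptyset\ne S_0\subseteq\dots\subseteq S_n$, we have $S_k=S_{k+1}$ for some $k<n$.

Let $x\in S\setminus S_k$, and let $y\in S_k$ have label $t$. Then $c(x,y)=c(x,t)$. If $x\notin Y$, this follows from (B3) and the definition of $N'$. If $x\in Y$, its label lies outside $T_{k+1}$, so it is not linked to $t$, and (B1) applies.

Now replace the points of $S_k$, in the order $\prec$, by points of $N$ taken in smaller and smaller tails of their labels. By (B1) and (B2), all quadrants are preserved. ∎

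For a labelled germ $q$, let $q[j]$ have as tails the sets $\{y_j:y\in U\}$, where $U\subseteq Y$ is a tail of $q$. It behaves as a germ of label $z_j$ that is level with $q$. The decoder $\Delta$ extends to these new letters, and (4) remains valid. As in Lemma A.2, all words are realized in $N'$. So by Lemma B.2, words of length at most $n$ decode to members of $\mathcal S$.

We record one more property, which follows from (B1) and the definition of $N'$.

(5) *Let $f\in F$. If $f$ does not touch, or if $j\notin J(f)$, then $f$ is not linked to $q[j]$, and $\Delta(f,q[j])$ does not depend on $q$.*

### B.4. Splicing

The germs $\lambda_s$ and $\rho_s$ may run in opposite directions in the box, so we first double the alphabet. For signs $\varepsilon,\varepsilon'\in\{+,-\}$, put
$$\Delta^\pm\big((f,\varepsilon),(f',\varepsilon')\big)=\begin{cases}\Delta(f,f')&\text{if }\varepsilon'=+,\\[2pt] \overline{\Delta(f',f)}&\text{if }\varepsilon'=-.\end{cases}$$
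A signed word decodes like the unsigned word obtained by writing each $+$ letter at the right end and each $-$ letter at the left end. So signed words of length at most $n$ also decode to members of $\mathcal S$. Two signed letters are linked exactly when their signs agree and the underlying letters are linked. When the underlying letters are unlinked, the signs do not affect $\Delta^\pm$.

Let $o(q)$ be $+$ if $q$ runs upwards and $-$ otherwise, and put $q[j,\delta]=(q[j],\,\delta\, o(q))$. By (4),

$$\Delta^\pm\big(q[j,\delta],\,q[j',\delta']\big)=\Delta^\pm\big((z_j,\delta),(z_{j'},\delta')\big),\tag{6}$$

which does not depend on $q$.

Our final alphabet consists of the letters $(f,\varepsilon)$ for $f\in F$, together with letters $a(s,j,\delta)$ for
$$1\le s\le r,\qquad \max J(\lambda_s)\le j\le\min J(\rho_s),\qquad \delta\in\{+,-\}.$$
We call $j$ the *position* of $a(s,j,\delta)$. For $j^*\in\Omega$, define a partial map $\varphi_{j^*}$ which fixes each $(f,\varepsilon)$, is undefined at position $j^*$, and otherwise satisfies
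$$\varphi_{j^*}\big(a(s,j,\delta)\big)=\begin{cases}\lambda_s[j,\delta]&\text{if }j<j^*,\\ \rho_s[j,\delta]&\text{if }j>j^*.\end{cases}$$

**Lemma B.3.** *For letters $a,b$, the value $\Delta^\pm(\varphi_{j^*}(a),\varphi_{j^*}(b))$ is the same for all $j^*$ for which it is defined.*

*Proof.* This is clear if both letters come from $F$. Suppose that exactly one does, and that the other has position $j$. If $j\notin\Omega$, the images do not depend on $j^*$. If $j\in\Omega$, we apply (5).

Finally, let $a=a(s,j,\delta)$ and $b=a(s',j',\delta')$. If $|j-j'|\ge2$, then $z_j$ and $z_{j'}$ are not linked, and the value is $\Delta(z_j,z_{j'})$. If $|j-j'|\le1$, both positions lie on the same side of $j^*$. For $s=s'$, we apply (6). For $s\ne s'$, we apply (4), using that the $\lambda_s$ and the $\rho_s$ are ordered in the same way. ∎

Let $D(a,b)$ be this common value. Any $n$ letters avoid some position $j^*\in\Omega$, and $\varphi_{j^*}$ then preserves the decoding. So all words of length at most $n$ decode under $D$ to members of $\mathcal S$.

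It remains to read off the link graph of $D$. By (4), (5) and (6), its edges are exactly:

- those of two copies of $F$, one for each sign;
- those joining $a(s,j,\delta)$ to $a(s,j+1,\delta)$;
- those joining the first letter of each path $a(s,\cdot,\delta)$ to $(\lambda_s,\delta\,o(\lambda_s))$, and its last letter to $(\rho_s,\delta\,o(\rho_s))$.

Every letter therefore has exactly two neighbours, and the link graph is a disjoint union of cycles. Since $F$ consists of paths, each of these cycles contains a whole path $a(s,\cdot,\delta)$, and so has more than $n$ letters. The restriction of $D$ to any one of them proves Theorem 4.3. ∎
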